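\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}\newcommand{\zer}{\mathbf{0}}
\newcommand{\sym}{\mathrm{Sym}}\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\pgl}{\mathrm{PGL}}\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\fib}{\mathrm{Fib}}\newcommand{\luc}{\mathrm{Luc}}
\newcommand{\Circ}{\mathsf{Circ}}\newcommand{\per}{\mathsf{Per}}
\newcommand{\dg}{\mathsf{DG}}\newcommand{\rdg}{\mathsf{RDG}}
\newcommand{\Fy}{\mathfrak{F}_Y}\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[Dynamics groups on circles and other graphs]{Dynamics groups of
  asynchronous cellular automata on circles and other graphs}
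\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We complete the determination of the dynamics groups of the $104$
  $\pi$-independent elementary cellular automata, for every number
  $n\geq4$ of cells. In particular, rule $54$ generates the alternating
  group of degree $2^n-1$, as conjectured by Macauley, McCammond and
  Mortveit, and the groups of rules $73$, $156$ and $201$ are explicit
  split extensions of products of alternating groups by elementary
  abelian $2$-groups. These results follow from two theorems in which
  the graph is arbitrary and the rule may vary from vertex to vertex.
  The first gives the dynamics group when each vertex is flipped for all
  configurations of its neighbors but one. The second gives it when each
  vertex is flipped for at most one configuration.
\end{abstract}

\maketitle

When the cells of a finite cellular automaton are updated one at a time,
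the outcome depends on the order of the updates. For some rules, called
\emph{$\pi$-independent}, the set of periodic states does not. The
individual updates then permute this set, and the group they generate is
the \emph{dynamics group}~\cite{HMR,MMM}. The same definitions apply to
sequential dynamical systems, where the cells are the vertices of any
finite graph.

Macauley, McCammond and Mortveit showed that $104$ of the $256$
elementary rules are $\pi$-independent on every circle of length
$n\geq4$~\cite{MMM08}, and in~\cite{MMM} they identified many of the
resulting groups. For rules $73$, $156$ and $201$ they obtained only an
embedding in a direct product. They also left three conjectures: one on
the groups acting on independent sets of paths and circles, one on rule
$57$, and one on rule $54$. Finally, they asked for extensions to
arbitrary graphs.

Two of the conjectures have since been settled. Striker
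\cite[Corollary~3.24]{Striker}, adapting an argument of Cameron and
Fon-Der-Flaass~\cite{CF}, proved that toggling the independent sets of a
connected graph generates an alternating or symmetric group, and Numata
and Yamanouchi~\cite{NY} showed that the group is symmetric for paths.
Together with a parity count in~\cite{MMM}, this gives the first
conjecture. The second, for which Vielhaber~\cite{Vielhaber} found
further computational evidence, was confirmed by Salo~\cite{Salo}, who
expressed the standard reversible gates in terms of rule $57$. One of
these gates is negation, which rule $54$ cannot produce because it fixes
the zero state. To our knowledge the third conjecture has remained open.

In this article we prove the conjecture on rule $54$ and find the groups
of rules $73$, $156$ and $201$. This finishes the classification, which
is displayed in Table~\ref{tbl:all}. We deduce it from results that need
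neither the circle nor a common rule at all vertices.
Theorem~\ref{thm:dis} treats the systems on a connected graph in which
every vertex is flipped unless its neighbors show one prescribed
pattern. With a single exception, on three vertices, the group is the
alternating or symmetric group on the non-fixed states. Rules $54$ and
$57$ are two instances. Theorem~\ref{thm:con} treats the systems in
which a vertex is flipped only when its neighbors show a prescribed
pattern. These may have exponentially many orbits, and the theorem
describes the action on all of them at once.

Sections~\ref{sec:sds} and~\ref{sec:groups} collect what we need about
dynamical systems and groups. The two general theorems are proved in
Sections~\ref{sec:dis} and~\ref{sec:con}, and Section~\ref{sec:rules}
applies them rule by rule. Some questions are raised at the end. None of
our proofs uses machine computation. The classification of finite simple
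groups enters once, in the case of Theorem~\ref{thm:dis} with no fixed
state, and it is not needed for rules $54$, $73$, $156$ or $201$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sequential Dynamical Systems}\label{sec:sds}

We follow the terminology of~\cite{MMM}, always with two vertex states.

\begin{defn}[Systems]
  Let $Y$ be a finite simple graph with vertex set $V$ and put $n=|V|$.
  We write $N(v)$ for the set of neighbors of $v$, $d_v$ for its size,
  and $Y[U]$ for the subgraph induced on $U\subseteq V$. A \emph{state}
  is a vector $y\in\F_2^V$, and to \emph{flip} $v$ is to add the basis
  vector $e_v$. A \emph{system} $\Fy=(F_v)_{v\in V}$ consists of maps
  $F_v\colon\F_2^V\to\F_2^V$ such that $F_v$ changes at most the
  coordinate $y_v$, in a way determined by $y_v$ and $y|_{N(v)}$.
\end{defn}

\begin{defn}[Dynamics groups]
  For an ordering $\pi$ of $V$, let $[\Fy,\pi]$ be the composition of
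  the $F_v$ in that order. The system is \emph{$\pi$-independent} if all
  these maps have the same set $\per(\Fy)$ of periodic points. Each
  $F_v$ then restricts to a permutation $F_v^*$ of $\per(\Fy)$
  \cite[Proposition~1.7]{MMM}. The $F_v^*$ generate the \emph{dynamics
  group} $\dg(\Fy)$, and the restrictions $[\Fy,\pi]^*$ generate the
  \emph{restricted dynamics group} $\rdg(\Fy)$. If every $F_v$ is
  bijective, the system is \emph{invertible}. It is then
  $\pi$-independent, with $\per(\Fy)=\F_2^V$.
\end{defn}

\begin{defn}[Tags]
  Once $y|_{N(v)}$ is given, $F_v$ acts on $y_v$ as the identity, as
  negation, or as a constant. These four maps are denoted {\tt -},
  {\tt x}, {\tt 0} and {\tt 1}, and the resulting list of $2^{d_v}$
  symbols is the \emph{tag} of $v$.
\end{defn}

If $F_v$ moves $y$ because of a symbol {\tt 0} or {\tt 1}, then $y$ and
$F_v(y)$ are distinct states with the same image. So in a
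$\pi$-independent system, $F_v^*$ flips $v$ in a periodic state $y$
exactly when the symbol at $y|_{N(v)}$ is {\tt x}. In particular
$(F_v^*)^2=1$. We name our two classes of systems after the logical form
of the condition for a flip.

\begin{defn}[Disjunctive and conjunctive systems]
  A system is \emph{disjunctive} if every tag has one {\tt -} and all
  its other symbols are {\tt x}. The \emph{pattern}
  $a^v\in\F_2^{N(v)}$ of $v$ is then the position of the {\tt -}. A
  system is \emph{conjunctive} if every tag contains at most one
  {\tt x}. The pattern $a^v$ is then the position of the {\tt x}, when
  there is one. In either case, given a set $U$ of vertices that have
  patterns, we call $u\in U$ \emph{pure in $U$} if $a^v_u$ has the same
  value for all $v\in N(u)\cap U$. When $U=V$ we just say \emph{pure}.
\end{defn}

\begin{defn}[Wolfram rules]
  Let $\Circ_n$ be the circle on $\Z/n\Z$, with $n\geq4$. \emph{Rule
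  $k$}, where $k=\sum_{j=0}^7 k_j2^j$ in binary, is the system on
  $\Circ_n$ in which $F_i$ replaces $y_i$ by $k_j$, for
  $j=4y_{i-1}+2y_i+y_{i+1}$. Its tag is listed in the order
  $(y_{i-1},y_{i+1})=11,10,01,00$. For a $\pi$-independent rule, $P_k$
  and $G_k$ denote the periodic set and the dynamics group.
\end{defn}

\begin{rem}[What remains to be computed]\label{rem:known}
  The following facts are from~\cite{MMM}. Up to reflection and the
  exchange of $0$ and $1$, the $104$ $\pi$-independent rules form $41$
  classes. The group is trivial for $26$ of them, and it is known for
  rules $28$, $29$, $51$, $60$, $105$ and $150$. The other nine classes
  are represented by these rules.
  \[
  \begin{array}{|l|l|l|}\hline
    \text{rules} & \text{tags} & P_k\\ \hline\hline
    54,\ 57 & \texttt{xxx-},\ \texttt{xx-x} & \F_2^n\\
    156,\ 201 & \texttt{-x-{}-},\ \texttt{-{}-{}-x} & \F_2^n\\
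    73 & \texttt{0-{}-x} & \text{states avoiding }111\\
    1,\ 9 & \texttt{000x},\ \texttt{00-x} & \text{states avoiding }11\\
    129,\ 137 & \texttt{-00x},\ \texttt{-0-x} &
      \text{states avoiding $11$, and }\one\\ \hline
  \end{array}
  \]
  The first two are disjunctive and the other seven are conjunctive.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups}\label{sec:groups}

For $\Delta\subseteq\Omega$ we regard $\alt(\Delta)$ as a subgroup of
$\sym(\Omega)$ that fixes all points outside $\Delta$. The commutator
subgroup of $G$ is written $G'$. Our first lemma is a standard argument
in the style of Jordan.

\begin{lem}[Large alternating subgroups]\label{lem:spread}
  Let $G\leq\sym(\Omega)$ be transitive and contain $\alt(\Delta)$,
  where $|\Delta|\geq3$. If $|\Delta|$ exceeds every proper divisor of
  $|\Omega|$, then $G\geq\alt(\Omega)$.
\end{lem}

\begin{proof}
  The alternating groups on two intersecting sets of size at least $3$
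  generate the alternating group on their union. Choose
  $\Gamma\supseteq\Delta$ maximal with $\alt(\Gamma)\leq G$. Every image
  of $\Gamma$ under $G$ is then equal to $\Gamma$ or disjoint from it.
  Hence $|\Gamma|$ divides $|\Omega|$, and so $\Gamma=\Omega$.
\end{proof}

The next statement is part of the classification of doubly transitive
groups \cite[Section~7.7]{DM}. It also follows from Burnside's theorem
\cite[Theorem~4.1B]{DM} and Guralnick's list of subgroups of prime power
index in simple groups~\cite{Guralnick}.

\begin{thm}[Doubly transitive groups of degree $2^n$]\label{thm:cfsg}
  Let $G$ be a doubly transitive group of degree $2^n$, $n\geq3$, that
  does not contain the alternating group. After relabeling the points,
  either $G\leq\agl_n(2)$ acting on $\F_2^n$, or $p=2^n-1$ is prime and
  $G\leq\pgl_2(p)$ acting on the projective line. In particular, the
  number of fixed points of each element of $G$ is zero or a power of
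  $2$.
\end{thm}

We shall state our results for $\dg(\Fy)$. The restricted group can be
read off from them as follows.

\begin{prop}[Restricted dynamics groups]\label{prop:rdg}
  If $\Fy$ is $\pi$-independent, then $\rdg(\Fy)$ is generated by
  $\dg(\Fy)'$ and any one of the permutations $[\Fy,\pi]^*$.
\end{prop}

\begin{proof}
  Let $W=\langle s_v,\ v\in V\mid s_v^2=1\rangle$, so that $W'$ is the
  kernel of $W\to\Z_2^V$. For $S\subseteq V$ let $p_S$ be the product of
  the $s_v$ with $v\in S$, in some order. By Schreier's lemma, $W'$ is
  generated by the elements
  \[
  p_Ss_vp_{S\cup\{v\}}^{-1}=(p_Ss_vq)(p_{S\cup\{v\}}q)^{-1},
  \qquad v\notin S,\quad q=p_{V\setminus(S\cup\{v\})}.
  \]
  Each word in parentheses uses every generator once. Applying
  $s_v\mapsto F_v^*$ gives $\dg(\Fy)'\leq\rdg(\Fy)$, and all the
  $[\Fy,\pi]^*$ agree modulo $\dg(\Fy)'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
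\section{Disjunctive systems}\label{sec:dis}

In this section $\Fy$ is disjunctive, hence invertible, and
$G=\dg(\Fy)$. Since $G$ is the direct product of the groups of the
components of $Y$, and an isolated vertex never flips, we assume that
$Y$ is connected and $n\geq2$.

\begin{defn}[Enabled and blocked vertices]
  A neighbor $u$ of $v$ \emph{enables} $v$ in the state $y$ if
  $y_u\neq a^v_u$. If no neighbor does so, $v$ is \emph{blocked}. Thus
  $F_v$ flips $v$ unless $v$ is blocked. Let $\Omega$ be the set of
  states not fixed by $G$. A state in which all vertices are blocked
  exists exactly when all vertices are pure, and it is then unique. So
  $|\Omega|=2^n-1$ if every vertex is pure, and $|\Omega|=2^n$
  otherwise.
\end{defn}

When $n=2$, both vertices are pure and the two generators are distinct
transpositions of the three-element set $\Omega$, so $G=\sym(\Omega)$.
This starts each of the inductions below. The inductive steps share the
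following notation.

\begin{defn}[Deleting a vertex]
  Let $n\geq3$ and choose $w$ such that $Y[U]$ is connected, where
  $U=V\setminus\{w\}$. There are at least two choices, since any leaf of
  a spanning tree will do. Restricting the patterns to $U$ defines a
  disjunctive system $(\bar F_u)_{u\in U}$ on $Y[U]$, with group
  $\bar G$ and set of non-fixed states $\bar\Omega$. Write
  $\bar y=y|_U$. The group $H=\langle F_u\mid u\in U\rangle$ preserves
  the two halves $C_b=\{y\mid y_w=b\}$. Call $b\in\F_2$ \emph{enabling}
  if $b\neq a^s_w$ for some $s\in N(w)$. At least one value is enabling,
  and after renaming the two states of $w$ we may assume that $1$ is.
  The value $0$ fails to be enabling exactly when $w$ is pure, and in
  that case each $F_u$ acts on $C_0$ as $\bar F_u$.
\end{defn}

\begin{lem}[Transitivity]\label{lem:trans}
  The group $G$ is transitive on $\Omega$.
\end{lem}

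\begin{proof}
  Let $n\geq3$. We first show that $H$ is transitive on $C_b$ when $b$
  is enabling. List $U$ as $u_1,\dots,u_{n-1}$ so that $w$ enables $u_1$
  throughout $C_b$ and every later vertex has an earlier neighbor. We
  claim that $F_{u_1},\dots,F_{u_j}$ can give $u_1,\dots,u_j$ any
  desired values, starting from any state of $C_b$. This is clear for
  $j=1$. For $j>1$, set the earlier vertices so that $u_j$ is enabled,
  flip $u_j$ if necessary, and then set the earlier vertices as desired.

  If both values are enabling, $F_w$ joins the two $H$-orbits $C_0$ and
  $C_1$. Otherwise $\bar\Omega\times\{0\}$ is an $H$-orbit by induction,
  and it omits at most one state of $C_0$. As $F_w$ sends at least
  $2^{n-2}\geq2$ states of $C_0$ into $C_1$, it joins this orbit to
  $C_1$. An omitted state is fixed by $H$, so either it is fixed by $G$
  or $F_w$ sends it into $C_1$.
\end{proof}

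The next proposition already settles rule $54$. The idea of finding an
alternating group inside the kernel of the action on one half is taken
from Cameron and Fon-Der-Flaass~\cite{CF}. In their setting that half is
the smaller one. Here it is the larger one, and we use its imprimitivity
instead.

\begin{prop}[Systems with a fixed state]\label{prop:pure}
  If every vertex is pure, then $G\geq\alt(\Omega)$.
\end{prop}

\begin{proof}
  Let $n\geq3$ and $m=2^{n-1}$. Every vertex of the smaller system is
  pure, so $\Delta=\bar\Omega\times\{0\}$ has $m-1$ elements and
  $\Omega=\Delta\sqcup C_1$. On $\Delta$ the group $H$ induces $\bar G$,
  which contains $\alt(\Delta)$ by induction.

  Let $s$ be a neighbor of $w$. On $C_1$ the generator $F_s$ always
  flips $s$, and the other generators of $H$ never do. So the group
  $H_1$ induced on $C_1$ preserves a partition into two sets of size
  $m/2$, and $|H_1|$ divides $2((m/2)!)^2$. The kernel $K$ of
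  $H\to H_1$ fixes every state outside $\Delta$ and acts on $\Delta$ as
  a normal subgroup of $\bar G$.

  If $m=4$, then $3$ divides $|H|$ but not $|H_1|$, so
  $K\geq\alt(\Delta)$. If $m\geq8$, then $\binom{m}{m/2}>4m$, whence
  \[
  |H_1|\leq 2((m/2)!)^2<(m-1)!/2\leq|H|.
  \]
  Thus $K\neq1$, and since $|\Delta|\geq7$ we again have
  $K\geq\alt(\Delta)$. Finally, $|\Omega|=2m-1$ is odd and less than
  $3|\Delta|$, so Lemmas~\ref{lem:spread} and~\ref{lem:trans} apply.
\end{proof}

When $w$ is not pure, neither half carries the action of $\bar G$.
Nevertheless, that action can be imitated on any two states at a time.

\begin{lem}[Lifting on pairs]\label{lem:lift}
  For any states $y,z$ and any $\bar g\in\bar G$ there is $g\in G$ with
  $\overline{g(y)}=\bar g(\bar y)$ and
  $\overline{g(z)}=\bar g(\bar z)$.
\end{lem}

\begin{proof}
  By induction on word length we may take $\bar g=\bar F_u$. If
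  $\bar F_u$ moves both $\bar y$ and $\bar z$, take $g=F_u$. If it moves
  neither, take $g=1$. By symmetry it remains to treat the case where it
  fixes $\bar y$ and moves $\bar z$. Then no vertex of $U$ enables $u$
  in $y$. Put
  \[
  h=\begin{cases}
    1 & \text{if $u$ is blocked in $y$},\\
    F_w & \text{if $w$ enables $u$ in $y$ and $w$ is not blocked},\\
    F_w\circ F_u & \text{if $w$ enables $u$ in $y$ and $w$ is blocked}.
  \end{cases}
  \]
  In the third case $F_u$ flips $u$, which then enables $w$. So in the
  last two cases $h$ flips $w$ and changes no other neighbor of $u$. In
  all cases $u$ is blocked in $h(y)$, and $g=h^{-1}F_uh$ fixes $y$.

  Now $g$ is a word in $F_u$ and $F_w$ with an odd number of letters
  $F_u$. Some vertex of $U$ enables $u$ in $z$, and no letter of $g$
  changes that vertex. Hence
  $\overline{g(z)}=\bar z+e_u=\bar F_u(\bar z)$.
\end{proof}

\begin{prop}[Double transitivity]\label{prop:two}
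  The group $G$ is doubly transitive on $\Omega$.
\end{prop}

\begin{proof}
  By Proposition~\ref{prop:pure} and the case $n=2$, we may assume that
  $n\geq3$ and that some vertex $t$ is not pure, so $\Omega=\F_2^V$.
  Choose $w\neq t$. Call an ordered pair of states $(y,z)$
  \emph{generic} if $\bar y$ and $\bar z$ are distinct elements of
  $\bar\Omega$.

  We first find $u\in N(w)$ and $x\in\F_2^U$ with $x|_{N(w)}=a^w$ and
  $\bar F_u(x)\neq x$. If $N(w)\neq U$, the connected graph $Y[U]$ has
  an edge $us$ with $u\in N(w)$ and $s\notin N(w)$, and we choose $x_s$
  to enable $u$. If $N(w)=U$, take $x=a^w$. Since $t$ is not pure, it
  has a neighbor $u$ with $a^u_t\neq a^w_t$. Then $u\in U$, and $t$
  enables $u$ in $x$.

  Both $x$ and $x+e_u$ lie in $\bar\Omega$. Consider the four generic
  pairs $(y,z)$ with $\bar y=x$ and $\bar z=x+e_u$. The vertex $w$ is
  blocked above $x$ and enabled above $x+e_u$, while $u$ is enabled
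  above both. So $F_w$ takes $(y,z)$ to $(y,z+e_w)$, and $F_uF_wF_u$
  takes it to $(y+e_w,z)$. These four pairs therefore lie in one orbit
  $\mathcal O$ of $G$. By induction $\bar G$ is doubly transitive on
  $\bar\Omega$, so Lemma~\ref{lem:lift} shows that $\mathcal O$ contains
  every generic pair. In particular $\mathcal O$ is closed under
  reversal of pairs.

  The pairs of distinct states outside $\mathcal O$ thus form a
  $G$-invariant undirected graph. By Lemma~\ref{lem:trans} it is
  regular, say of degree $k$, and we must show that $k=0$. There are at
  least six states $y$ above $\bar\Omega$, and the only possible
  neighbor of $y$ among them is $y+e_w$. There are at most two other
  states. Counting edges between the two sets gives $6(k-1)\leq2k$, so
  $k\leq1$.

  If $k=1$, the graph defines an involution $\iota$ without fixed points
  that commutes with $G$. Each $F_v$ then moves both or neither of $y$
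  and $\iota(y)$, so it preserves their sum. By transitivity,
  $\iota(y)=y+c$ for a constant $c\neq\zer$. Choose a vertex $s$ with
  $c_s=1$, a neighbor $v$ of $s$, and a state $y$ in which $v$ is
  blocked. Then $F_v$ fixes $y$ and moves $y+c$, a contradiction.
\end{proof}

\begin{thm}[Disjunctive systems]\label{thm:dis}
  Let $\Fy$ be a disjunctive system on a connected graph with $n\geq2$
  vertices, and let $\Omega$ be its set of non-fixed states. If $Y$ is a
  triangle with no pure vertex, then $\dg(\Fy)\cong\pgl_2(7)$. In every
  other case,
  \[
  \dg(\Fy)=\begin{cases}
    \sym(\Omega) & \text{if some vertex is adjacent to all the others},\\
    \alt(\Omega) & \text{otherwise}.
  \end{cases}
  \]
\end{thm}

\begin{proof}
  The generator $F_v$ is a product of $2^{n-1}-2^{n-1-d_v}$ disjoint
  transpositions, so it is odd exactly when $d_v=n-1$. The displayed
  formula therefore holds whenever $G\geq\alt(\Omega)$. Suppose that
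  $G\not\geq\alt(\Omega)$. By Propositions~\ref{prop:pure}
  and~\ref{prop:two}, we have $n\geq3$ and $G$ is one of the groups in
  Theorem~\ref{thm:cfsg}.

  Fix an edge $uv$, and divide the states into squares
  $\{y,y+e_u,y+e_v,y+e_u+e_v\}$. Let $B_u$ be the set of states that
  agree with $a^u$ on $N(u)\setminus\{v\}$, and define $B_v$
  symmetrically. Both sets are unions of squares. On a square in $B_u$
  the map $F_u$ is a single transposition, and on any other square it is
  translation by $e_u$. The same holds for $v$. It follows that $F_uF_v$
  acts on a square as a $3$-cycle, a $4$-cycle or an involution,
  according as the square lies in both, one or neither of $B_u$ and
  $B_v$.

  Hence $(F_uF_v)^4$ moves exactly $\frac34|B_u\cap B_v|$ states. One of
  $u$ and $v$ has a further neighbor, so this number is at most
  $\frac38\cdot2^n$. By Theorem~\ref{thm:cfsg} it must be zero. Thus
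  $B_u\cap B_v=\emptyset$, which means that $u$ and $v$ have a common
  neighbor $t$ with $a^u_t\neq a^v_t$. This holds for every edge. If
  $n=3$, it says that $Y$ is a triangle with no pure vertex.

  Suppose that $n\geq4$. Every edge lies in a triangle, so all degrees
  are at least $2$. The proportion of states fixed by $(F_uF_v)^2$ is
  \[
  1-2^{1-d_u}-2^{1-d_v}.
  \]
  If $d_v\geq4$, this lies in $[\frac38,\frac12)$ when $d_u=2$ and in
  $[\frac58,1)$ when $d_u\geq3$, contrary to Theorem~\ref{thm:cfsg}. So
  all degrees are $2$ or $3$. Since $Y$ is not a triangle, some vertex
  $v$ has three neighbors $u_1,u_2,u_3$. Each of these is adjacent to
  another, so one of them, say $u_2$, is adjacent to both others. Now
  $v$ and $u_2$ have no further neighbors, and an edge from $u_1$ or
  $u_3$ to a fifth vertex would lie in no triangle. Hence $n=4$. As $15$
  is not prime, $G$ is permutation isomorphic to a subgroup of
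  $\agl_4(2)$. An involution of $\agl_4(2)$ with a fixed point is
  conjugate to a linear map $A$ with $(A+I)^2=0$, so it fixes at least
  four points. But $F_v$ fixes exactly two, a contradiction.

  It remains to identify the group of a triangle with no pure vertex.
  After renaming the states of each vertex, $i\in\Z/3\Z$ is blocked
  exactly when $y_{i-1}=0$ and $y_{i+1}=1$. Label $\one$ by $\infty$ and
  every other state by $y_1+2y_2+4y_3\in\F_7$. Then
  $F_1=(0\;1)(4\;5)(6\;\infty)$ is the map $x\mapsto(1-x)/(1+x)$, and
  $F_2$ and $F_3$ are its conjugates by powers of the rotation
  $x\mapsto2x$. So $G\leq\pgl_2(7)$. By double transitivity the index is
  at most $336/56=6$, so $G$ contains the simple group
  $\mathrm{PSL}_2(7)$. Since $F_1$ is odd, $G=\pgl_2(7)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conjunctive systems}\label{sec:con}

Now let $\Fy$ be a $\pi$-independent conjunctive system on any graph,
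and again write $G=\dg(\Fy)$. The map $F_v^*$ flips $v$ exactly when $v$
has a pattern and $y|_{N(v)}=a^v$. If an edge $uv$ has $y_u\neq a^v_u$
and $y_v\neq a^u_v$, then each end prevents the other from ever
changing. We begin with the configurations in which this does not
happen.

\begin{defn}[Mobile sets]
  For a nonempty set $U$ of vertices that have patterns, let
  \[
  X_U=\{x\in\F_2^U\mid x_u=a^v_u\text{ or }x_v=a^u_v
  \text{ for every edge $uv$ of $Y[U]$}\}.
  \]
  For $v\in U$, let $\tau_v^U$ flip $v$ in those $x\in X_U$ that agree
  with $a^v$ on $N(v)\cap U$, and fix the rest. This is a permutation of
  $X_U$ whose square is trivial. For $v\notin U$ put $\tau_v^U=1$. Let
  $T_U$ be the group generated by the $\tau_v^U$. We call $U$
  \emph{mobile} if $Y[U]$ is connected and $\tau_v^U\neq1$ for every
  $v\in U$. Restricting configurations shows that every nonempty
  connected subset of a mobile set is mobile.
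\end{defn}

The groups $T_U$ are generalized toggle groups in the sense
of~\cite{Striker}. They include the toggle groups of order ideals and of
independent sets. The next lemma lets us extend the induction used for
those cases in~\cite{CF,Striker} to arbitrary patterns.

\begin{lem}[Pure vertices]\label{lem:purevertex}
  A mobile set $U$ with $|U|\geq2$ contains a vertex $w$ that is pure in
  $U$ and for which $Y[U\setminus\{w\}]$ is connected.
\end{lem}

\begin{proof}
  Let $B$ be the vertex set of an end block of $Y[U]$. Then $B$ is
  mobile, $|B|\geq2$, and $B$ contains at most one cut vertex of $Y[U]$.
  Every other vertex of $B$ has all its neighbors in $Y[U]$ inside $B$.
  So it suffices to find two vertices that are pure in $B$.

  Call a walk $v_0,\dots,v_k$ in $Y[B]$, with $k\geq1$, \emph{forcing}
  if $a^{v_{i-1}}_{v_i}\neq a^{v_{i+1}}_{v_i}$ for $0<i<k$. Given such a
  walk, choose $x\in X_B$ moved by $\tau^B_{v_0}$. Flipping $v_0$ if
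  necessary, we may assume that $x_{v_0}\neq a^{v_1}_{v_0}$. For $0<i<k$
  the edge conditions give, in turn,
  $x_{v_i}=a^{v_{i-1}}_{v_i}\neq a^{v_{i+1}}_{v_i}$. Thus
  $x_{v_{k-1}}\neq a^{v_k}_{v_{k-1}}$, so $\tau^B_{v_k}$ fixes $x$ and
  $v_k\neq v_0$. Since subwalks of forcing walks are forcing, a forcing
  walk repeats no vertex. Every edge is a forcing walk, so there is a
  longest one. Its ends are distinct, and they are pure in $B$ because
  otherwise the walk could be extended.
\end{proof}

\begin{prop}[The group of a mobile set]\label{prop:mobile}
  Let $U$ be mobile. Then $T_U$ is transitive on $X_U$. For each
  $v\in U$, the normal closure of $\tau_v^U$ in $T_U$ contains
  $\alt(X_U)$, and it equals $\sym(X_U)$ if $|X_U|\leq4$.
\end{prop}

\begin{proof}
  We use induction on $|U|$. If $|U|=1$, then $X_U=\F_2$ and the claims
  are clear. Otherwise take $w$ as in Lemma~\ref{lem:purevertex}, put
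  $S=U\setminus\{w\}$, and let $b$ be the common value of $a^u_w$ for
  $u\in N(w)\cap U$. Then
  \[
  X_U=(X_S\times\{b\})\sqcup(Z\times\{b+1\}),
  \]
  where $Z$ consists of the $x\in X_S$ that agree with $a^w$ on
  $N(w)\cap U$. Let $\Delta=X_S\times\{b\}$. The group
  $H=\langle\tau_s^U\mid s\in S\rangle$ acts on $\Delta$ as $T_S$, and
  $\tau_w^U$ sends the complement of $\Delta$ into $\Delta$. So $T_U$ is
  transitive.

  Fix $u\in N(w)\cap U$. The coordinate $x_u$ takes both values on
  $X_S$, so $Z\neq X_S$ and $|\Delta|>|X_U|/2$. The generator $\tau_u^U$
  fixes every point outside $\Delta$, and hence so does its normal
  closure in $H$. By induction this normal closure contains
  $\alt(\Delta)$. If $|\Delta|\geq3$, Lemma~\ref{lem:spread} gives
  $T_U\geq\alt(X_U)$. If not, then $|X_U|\leq3$ and the same conclusion
  follows from transitivity.

  For $|X_U|\geq5$, every nontrivial normal subgroup of $T_U$ now
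  contains $\alt(X_U)$. Suppose that $|X_U|\leq4$. Each $\tau_v^U$ with
  $v\in U$ has a fixed point, since a neighbor of $v$ takes both values
  on $X_U$. It is therefore a transposition, and both $T_U$ and the
  normal closure of $\tau_v^U$ equal $\sym(X_U)$.
\end{proof}

\begin{defn}[Patches]
  For an orbit $O$ of $G$ on $\per(\Fy)$, let $M(O)$ be the set of
  vertices whose value is not constant on $O$. A \emph{patch} is the
  vertex set of a connected component of $Y[M(O)]$ for some $O$. Let
  $\U$ be the set of patches, each counted once however many orbits give
  rise to it. The \emph{sign matrix} is the $V\times\U$ matrix over
  $\F_2$ whose $(v,U)$ entry is the parity of $\tau_v^U$.
\end{defn}

\begin{thm}[Conjunctive systems]\label{thm:con}
  Let $\Fy$ be a $\pi$-independent conjunctive system on any finite
  graph. The assignment $F_v^*\mapsto(\tau_v^U)_{U\in\U}$ identifies
  $\dg(\Fy)$ with the group of all elements of
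  $\prod_{U\in\U}\sym(X_U)$ whose vector of parities lies in the row
  space of the sign matrix. If this matrix has rank $r$, then
  \[
  \dg(\Fy)\cong\Bigl(\prod_{U\in\U}\alt(X_U)\Bigr)\rtimes\Z_2^r,
  \]
  and the product of alternating groups is the commutator subgroup.
\end{thm}

\begin{proof}
  Let $U$ be a patch arising from the orbit $O$. Each $v\in U$ is
  flipped in some state of $O$. So $v$ has a pattern, and its neighbors
  outside $U$, which are constant on $O$, agree with that pattern
  throughout $O$. Also $y|_U\in X_U$ for all $y\in O$, since the ends of
  an edge violating the condition would be constant on $O$. Therefore
  \begin{equation}\label{eq:restrict}
    F_v^*(y)|_U=\tau_v^U(y|_U)\qquad(v\in V,\ y\in O).
  \end{equation}
  In particular $U$ is mobile. As $T_U$ is transitive, restriction maps
  $O$ onto $X_U$, so $F_v^*\mapsto\tau_v^U$ defines a surjective
  homomorphism $\rho_U\colon G\to T_U$. By~\eqref{eq:restrict}, an
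  element in the kernel of every $\rho_U$ changes no coordinate of any
  periodic state. We may thus regard $G$ as a subgroup of
  $\prod_U\sym(X_U)$, and then $G'\leq A:=\prod_U\alt(X_U)$.

  We prove that $G'$ contains the factor $\alt(X_U)$ of $A$, by downward
  induction on $|U|$. If $|U|=1$ this factor is trivial. Otherwise write
  $U=\{v_1,\dots,v_k\}$, let $N_i$ be the normal closure of $F_{v_i}^*$
  in $G$, and form
  \[
  K=[\cdots[[N_1,N_2],N_3],\dots,N_k]\leq G'\cap N_1\cap\dots\cap N_k.
  \]
  By Proposition~\ref{prop:mobile}, $\rho_U(K)=\alt(X_U)$. Here we use
  that $\alt_m$ is perfect for $m\geq5$ and that
  $[\sym_m,\sym_m]=[\alt_m,\sym_m]=\alt_m$ for all $m$. If a patch $W$
  omits $v_i$, then $\rho_W(N_i)=1$ and so $\rho_W(K)=1$. Thus $K$ lies
  in the product of $\alt(X_U)$ and the factors $\alt(X_W)$ with
  $W\supsetneq U$. The latter factors, if there are any, lie in $G'$ by
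  induction. Hence so does $\alt(X_U)$.

  We conclude that $G'=A$. Since $A$ is the kernel of the parity map
  $\prod_U\sym(X_U)\to\F_2^{\U}$, the group $G$ is the full preimage of
  its image, and that image is the row space of the sign matrix.
  Choosing one transposition in each $\sym(X_U)$ splits the parity map,
  which gives the semidirect product.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nine rules}\label{sec:rules}

We return to the rules of Remark~\ref{rem:known}, with $n\geq4$. A
\emph{$j$-arc} is a set of $j$ consecutive vertices of $\Circ_n$, where
$1\leq j<n$, and there are $n$ of them for each $j$. If all $1$-arcs are
patches, then the sign matrix contains an $n\times n$ identity matrix
and $r=n$. We index the Fibonacci and Lucas numbers so that
$\fib_1=\fib_2=1$, $\luc_1=1$ and $\luc_2=3$. Empty products are trivial.

\subsection*{Rules $54$ and $57$}

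Rule $54$ is disjunctive with pattern $(y_{i-1},y_{i+1})=(0,0)$, so
every vertex is pure. Rule $57$ is disjunctive with pattern $(0,1)$, so
no vertex is pure. No vertex of $\Circ_n$ is adjacent to all the others,
and Theorem~\ref{thm:dis} gives Conjectures~5.11 and~5.10
of~\cite{MMM}. The second of these is the one treated by
Salo~\cite{Salo}.

\begin{thm}[Rules $54$ and $57$]\label{thm:54}
  For all $n\geq4$, $G_{54}\cong\alt_{2^n-1}$ and
  $G_{57}\cong\alt_{2^n}$.
\end{thm}

By Proposition~\ref{prop:rdg}, the restricted dynamics groups are the
same.

\subsection*{Rule $156$}

This rule is conjunctive with pattern $(1,0)$, and it fixes $\zer$ and
$\one$. In any other state the occurrences of $01$ are disjoint and can
never change. A gap between consecutive occurrences reads $1^p0^q$, with
a $1$ on its left and a $0$ on its right. The boundary between the $1$s
and the $0$s can be moved across the whole gap, so the patches are the
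nonempty gaps. The complement of a gap is a word that begins and ends
with $01$. Its length is $2$ or at least $4$, and the words $01$ and
$01\,0^t\,01$ with $t\geq0$ realize all these lengths. So the patches
are the $j$-arcs with $j=n-2$ or $1\leq j\leq n-4$.

For a $j$-arc $U$, the set $X_U$ consists of the $j+1$ words
$1^p0^{j-p}$, and $\tau_v^U$ is a transposition for each $v\in U$. If
$n\geq5$, the $1$-arcs are patches. If $n=4$, the columns of the sign
matrix are the vectors $e_i+e_{i+1}$, which span a space of
dimension~$3$.

\begin{thm}[Rule $156$]\label{thm:156}
  With $r=3$ for $n=4$ and $r=n$ for $n\geq5$,
  \[
  G_{156}\cong\Bigl(\alt_{n-1}\times\prod_{m=3}^{n-3}\alt_m\Bigr)^n
  \rtimes\Z_2^r.
  \]
\end{thm}

\subsection*{Rules $1$, $9$, $129$ and $137$}

These rules, like rules $201$ and $73$, have pattern $(0,0)$, so $X_U$
is the set of independent sets of $Y[U]$. It has $\fib_{j+2}$ elements
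for a $j$-arc and $\luc_n$ elements for $U=V$. The states avoiding $11$
form one orbit, whose patch is $V$, and for these four rules there is no
other patch. The transpositions of $\tau_i^V$ correspond to the
$\fib_{n-1}$ independent sets of an $(n-3)$-arc, and $\fib_{n-1}$ is
even exactly when $n\equiv1\pmod3$. We recover the known answer:
$\alt_{\luc_n}$ if $n\equiv1\pmod3$, and $\sym_{\luc_n}$ otherwise.

\subsection*{Rule $201$}

Again $V$ is a patch. In a state containing $11$, each maximal run of
two or more $1$s is frozen, and so are the $0$s adjacent to it. Once the
isolated $1$s have been removed, each of the remaining vertices can be
flipped. So the other patches are the arcs lying between frozen
vertices. The complement of such an arc begins with $011$ and ends with
$110$. It has length at least $4$, and the words $01^t0$ with $t\geq2$
realize every such length. Hence the patches are $V$ and the $j$-arcs
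with $1\leq j\leq n-4$. For $n=4$ the sign matrix is a single zero
column.

\begin{thm}[Rule $201$]\label{thm:201}
  With $r=0$ for $n=4$ and $r=n$ for $n\geq5$,
  \[
  G_{201}\cong\Bigl(\alt_{\luc_n}\times
  \prod_{m=4}^{n-2}(\alt_{\fib_m})^n\Bigr)\rtimes\Z_2^r.
  \]
\end{thm}

\subsection*{Rule $73$}

The orbits are those orbits of rule $201$ that avoid $111$. The
complement of a patch other than $V$ must now begin and end with $0110$,
so its length is $4$ or at least $7$. The words $0110$ and
$011\,0^t\,110$ with $t\geq1$ realize these lengths. The patches are
therefore $V$ and the $j$-arcs with $j=n-4\geq1$ or $1\leq j\leq n-7$.

The $1$-arcs are patches when $n=5$ or $n\geq8$, and for $n=4$ we have
$r=0$ as before. For $n=6$, both generators of a $2$-arc are
transpositions, so the arcs give the columns $e_i+e_{i+1}$. These span
the vectors of even weight, which include the column $\one$ belonging to
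$V$. Thus $r=5$. For $n=7$, the three generators of a $3$-arc consist of
$2$, $1$ and $2$ transpositions, so the arcs give the columns $e_i$ and
$r=7$.

\begin{thm}[Rule $73$]\label{thm:73}
  With $r=0$ for $n=4$, $r=5$ for $n=6$, and $r=n$ otherwise,
  \[
  G_{73}\cong\Bigl(\alt_{\luc_n}\times(\alt_{\fib_{n-2}})^n\times
  \prod_{m=4}^{n-5}(\alt_{\fib_m})^n\Bigr)\rtimes\Z_2^r.
  \]
\end{thm}

The orders of $G_{156}$, $G_{201}$ and $G_{73}$ for $4\leq n\leq7$ were
found by computer in~\cite{MMM}, and all twelve agree with these
formulas. For example, when $n=7$ Theorem~\ref{thm:156} gives
$(360\cdot3\cdot12)^7\cdot2^7=2^{42}\,3^{28}\,5^7$.
Table~\ref{tbl:all} combines our results with the earlier ones.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}\hline
  rule & $G_k$ & reference\\ \hline\hline
  $28$, $29$ & $\Z_2^n$ (trivial if $n=4$) & \cite{MMM}\\
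  $51$ & $\Z_2^n$ & \cite{MMM}\\
  $60$ & $\mathrm{SL}_n(2)$ & \cite{MMM}\\
  $150$ & $(E/\langle\one\rangle)\rtimes\sym_n$ if $2\mid n$,
    else $E\rtimes\sym_n$ & \cite{MMM}\\
  $105$ & $(E/\langle\one\rangle)\rtimes\sym_n$ if $4\mid n$,
    else $E\rtimes\sym_n$ & \cite{MMM}\\ \hline
  $1$, $9$, $129$, $137$ & $\alt_{\luc_n}$ if $3\mid n-1$,
    else $\sym_{\luc_n}$ & \cite{MMM,Striker}\\
  $57$ & $\alt_{2^n}$ & \cite{Salo}, Thm~\ref{thm:54}\\ \hline
  $54$ & $\alt_{2^n-1}$ & Thm~\ref{thm:54}\\
  $156$ & $\bigl(\alt_{n-1}\times\prod_{m=3}^{n-3}\alt_m\bigr)^n
    \rtimes\Z_2^r$ & Thm~\ref{thm:156}\\
  $201$ & $\bigl(\alt_{\luc_n}\times\prod_{m=4}^{n-2}\alt_{\fib_m}^n\bigr)
    \rtimes\Z_2^r$ & Thm~\ref{thm:201}\\
  $73$ & $\bigl(\alt_{\luc_n}\times\alt_{\fib_{n-2}}^n\times
    \prod_{m=4}^{n-5}\alt_{\fib_m}^n\bigr)\rtimes\Z_2^r$ &
    Thm~\ref{thm:73}\\ \hline
\end{tabular}\vspace*{2mm}
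\caption{The $15$ classes of $\pi$-independent rules with nontrivial
  dynamics groups. Here $E\leq\Z_2^n$ is the subgroup of vectors of even
  weight, and $r=n$ apart from the small cases listed in the
  theorems.\label{tbl:all}}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}

Theorems~\ref{thm:dis} and~\ref{thm:con} do not combine into a single
statement for systems with vertices of both kinds. On the complete graph
with $n\geq3$ vertices, let each of $1,\dots,n-1$ flip when all its
neighbors are $1$, and let vertex $n$ flip unless all its neighbors are
$0$. The orbit of $\one$ consists of the $2n$ states with at most one
$0$ among the first $n-1$ coordinates. Every vertex varies on this
orbit, yet the group induced on it is the imprimitive group
$\sym_n\wr\Z_2$. We do not know which groups arise from such mixed
systems. One can also ask about disjunctive systems on strongly
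connected directed graphs, where rule $60$ shows that directed cycles
give an infinite family of exceptions.

Two further questions concern the proofs. It would be good to remove the
classification of finite simple groups from Theorem~\ref{thm:dis}. By
Proposition~\ref{prop:two}, it would be enough to exhibit a $3$-cycle in
each nonexceptional case. Also, our arguments identify the groups as
permutation groups, and they leave open the problem posed in~\cite{MMM}
of finding efficient presentations on the generators $F_v^*$.

\end{document}
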